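\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Cons}[Prop]{Construction}
\newtheorem{Ex}[Prop]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C^\infty}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dist}{dist}
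\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Flat smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flat morphisms of smooth manifolds whose target has dimension at least two: they are exactly the local diffeomorphisms. In particular, a submersion onto a surface is not flat if its fibres have positive dimension. Such a failure of flatness was known for targets of dimension at least three. We show moreover that over a target of dimension $m$, the local rings of the source of such a submersion have flat dimension at least $m-1$. The method is to regard a sequence of points as a single point over a ring of moderate sequences, whose infinitesimal neighbourhood carries $m+1$ independent parameters.
\end{abstract}

\maketitle

\section{Introduction}

In algebraic and analytic geometry, flatness is the basic condition on a family, and all submersions satisfy it. Smooth manifolds are locally ringed spaces as well, so the condition makes sense for them: a smooth map $\vphi:X\to Y$ is \emph{flat at $x$} if $\C_{X,x}$ is a flat module over $\C_{Y,\vphi(x)}$. Flatness at all points is what is needed for the pullback of sheaves of modules to be exact. Since these local rings are not Noetherian, the usual criteria do not apply, and it has been an open problem to say which smooth maps are flat, even among the projections $\R^{m+n}\to\R^m$.

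Zeng \cite{zeng} recently showed that submersions fail to be flat when the target has dimension at least three. We settle the case of surfaces, and solve the problem for arbitrary smooth maps into any target of dimension at least two.

\begin{ThA}
Let $\vphi:X\to Y$ be a smooth map, where $\dim Y\geqslant2$, and let $x\in X$. Then $\vphi$ is flat at $x$ if and only if it is a local diffeomorphism at $x$.
\end{ThA}

This is deduced from two more precise statements. The first concerns fibres of positive dimension, and shows that the defect grows with the dimension of the target.

\begin{ThB}
Let $\dim X>\dim Y=m\geqslant2$, and let $x$ be a limit of points at which $\vphi$ is a submersion. Put $E=\C_{Y,\vphi(x)}$. For every $i$ with $1\leqslant i\leqslant m-1$, there is a finitely generated ideal $I\subseteq E$ such that
\[
  \Tor_i^E(E/I,\C_{X,x})\neq0.
\]
For $i=1$, three generators suffice.
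\end{ThB}

\begin{ThC}
If $\dim X=\dim Y\geqslant1$ and $\vphi$ is flat at $x$, then $\vphi$ is a local diffeomorphism at $x$.
\end{ThC}

No genericity or finiteness assumption is made on $\vphi$ in Theorem C. It contrasts with complex geometry, where every finite map between manifolds of the same dimension is flat. Two questions are not answered here: we do not treat the case $\dim X>\dim Y=1$, and we give no upper bound for the flat dimension.

\smallskip\noindent
The difficulty with surfaces is the following. One way to contradict flatness is to find matrices of a fixed size whose kernels need arbitrarily many generators. The relation between such bounds and the flatness of products goes back to Soublin \cite{soublin}. However, over $\R[[y_1,y_2]]$, the kernel of every matrix is free. Thus, no obstruction of this kind is visible in the Taylor series at any one point of the plane.

Our way around this resembles an idea in the work of Alldridge, Hilgert, and Wurzbacher on singular superspaces \cite{ahw}. They control a non-Noetherian ring of smooth germs by restricting functions to the infinitesimal neighbourhoods of \emph{all nearby} points, rather than to that of the centre alone. This is their notion of \emph{tidiness}, and they stress that it does not depend on the ground ring. Here, we restrict to the infinitesimal neighbourhoods of a whole sequence of points, and consider the result as the thickening of a single point over a ring $V$ of real sequences. Its ring of functions is $V[[u_1,\dotsc,u_m]]$. The ring $V$ contains a non-zero divisor which is not a unit, and this element acts as an additional coordinate. In this way, the plane realises complexes over a polynomial ring in \emph{three} variables, where kernels are no longer bounded in size.

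Several other ingredients have precedents. The ring $V$ is a variant of Colombeau's ring of generalised numbers \cite{colombeau}. Local models of growing order are assembled by means of disjointly supported bump functions also in Ref.~\cite{zeng}. The complexes we use for higher $\Tor$ groups are explicit, though less economical, versions of those in a theorem of Bruns \cite{bruns}. The proof of Theorem C uses Malgrange's preparation theorem \cite{malgrange}, and adapts an argument of Thom \cite{thom} on the zero sets of functions that satisfy a {\L}ojasiewicz inequality.

\medskip\noindent
The article is arranged as follows. Section \ref{sec:gen} fixes notation and lists the elementary consequences of flatness. In Section \ref{sec:mod}, we introduce moderate points and exhibit the additional parameter (Proposition \ref{prop:param}). In Section \ref{sec:tor}, we construct polynomial complexes with large kernels (Example \ref{ex:grid} and Proposition \ref{prop:family}) and realise them by smooth functions (Proposition \ref{prop:realise}), which gives Theorem B. In Section \ref{sec:equi}, we show that an equidimensional flat germ has an isolated zero (Proposition \ref{prop:isolated}) and is finite (Proposition \ref{prop:free}). A trace argument then yields Theorem C, and Theorem A follows.

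\section{Generalities on flat germs}\label{sec:gen}

This section collects standard facts in the form in which they will be applied. Manifolds are Hausdorff and without boundary, and functions are real-valued.

Our results are local, so we fix a smooth map $\vphi=(\vphi_1,\dotsc,\vphi_m)$ from a neighbourhood of $0\in\R^p$ to $\R^m$, where $m\geqslant1$ and $\vphi(0)=0$. We write
\[
  E=\C_{\R^m,0},\qquad B=\C_{\R^p,0},\qquad \vphi^\sharp:E\to B,\quad f\mapsto f\circ\vphi,
\]
and denote the maximal ideal of $E$ by $\m$. By Hadamard's lemma, $\m$ is generated by the coordinates $y_1,\dotsc,y_m$, which form a regular sequence. Thus, $\m B=(\vphi_1,\dotsc,\vphi_m)$. The closed ball of centre $z$ and radius $r$ is denoted by $D(z,r)$. To avoid a clash of terms, the word `flat' is used only in its algebraic sense; otherwise, we say that a function \emph{vanishes to infinite order}.

\begin{Lem}[Consequences of flatness]\label{lem:flat}
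Assume that $B$ is flat over $E$.
\begin{enumerate}
\item The map $\vphi^\sharp$ is injective.
\item For any $\psi\in E$, we have $\Ann_B(\vphi^\sharp\psi)=\Ann_E(\psi)B$.
\item The sequence $\vphi_1,\dotsc,\vphi_m$ is regular on $B$.
\item If $B$ is a finitely generated $E$-module, then it is free.
\end{enumerate}
\end{Lem}

These statements hold without Noetherian hypotheses. The first holds because a flat local homomorphism is faithfully flat, the next two follow from the exactness of $-\otimes_EB$, and the last is \cite[Theorem 7.10]{matsumura}.

Two facts on smooth functions will be used repeatedly. Firstly, every closed subset of $\R^m$ is the zero set of a smooth function. Secondly, given compactly supported smooth functions $f_j$, the series $\sum_jc_jf_j$ converges with all its derivatives as soon as $|c_j|\,\|f_j\|_{\mathcal C^j}\leqslant2^{-j}$. We refer to this as \emph{summing with small constants}. The same constants can serve for finitely many such series.

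\begin{Lem}[Existence of submersive points]\label{lem:sard}
If $B$ is flat over $E$, then $0$ is a limit of points at which $\vphi$ is a submersion. In particular, $p\geqslant m$.
\end{Lem}

\begin{proof}
Otherwise, by Sard's theorem, the compact set $\vphi(D(0,r))$ has measure zero for small $r$. A smooth function with this zero set has a non-zero germ at $0$, and this germ lies in the kernel of $\vphi^\sharp$. This contradicts Lemma \ref{lem:flat}(1).
\end{proof}

\section{Moderate points and their thickenings}\label{sec:mod}

In this section, we turn a sequence of points into one point over a larger ring and describe its infinitesimal neighbourhood. From here on, we write
\[
  S=\R[u_1,\dotsc,u_m,e],\qquad\n=(u_1,\dotsc,u_m,e)\subseteq S.
\]

\subsection{Moderate sequences}

The ring in question depends on the choice of a scale.

\begin{Def}[Moderate sequences]\label{def:moderate}
Let $J\subseteq\N$ be infinite. A \emph{scale} on $J$ is a sequence $\delta=(\delta_j)_{j\in J}$ in $(0,\frac12]$ that tends to $0$. A real sequence $(a_j)_{j\in J}$ is \emph{moderate} if there is a constant $c$ such that $|a_j|\leqslant\delta_j^{-c}$ for all but finitely many $j$. We let $V(\delta)$ be the ring of moderate sequences, modulo those with only finitely many non-zero terms. We put
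\[
  W(\delta)=V(\delta)[[u_1,\dotsc,u_m]],\qquad\eps_j=\exp(-1/\delta_j),
\]
and make $W(\delta)$ an $S$-algebra by sending $e$ to $\eps=(\eps_j)$.
\end{Def}

Bounded sequences are moderate, and $\delta$ is a unit of $V(\delta)$. On the other hand, $\eps$ is not a unit, since $1/\eps$ is not moderate.

\begin{Prop}[The additional parameter]\label{prop:param}
The $S$-algebra $W=W(\delta)$ is flat, and $W/\n W\neq0$.
\end{Prop}

\begin{proof}
Let $V=V(\delta)$. If $P\in\R[e]$ is non-zero, then $P(\eps_j)\neq0$ for all but finitely many $j$. Hence, $V$ is torsion-free, and so flat, over the principal ideal domain $\R[e]$. It follows that $V[u]/(u)^k$ is flat over $S/(u)^k$ for every $k$.

For a Noetherian ring $S$ and an ideal $\mathfrak a$, the limit of a surjective inverse system of flat $S/\mathfrak a^k$-modules is flat over $S$ \cite[Tag 0912]{stacks}. Thus, $W$ is flat over $S$. Finally, $W/\n W=V/\eps V\neq0$.
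\end{proof}

\subsection{Taylor morphisms}

We now let smooth germs act on the ring $W(\delta)$.

\begin{Cons}[Expansion along a sequence]\label{cons:taylor}
Let $\delta$ be a scale on $J$, and let $(w_j)_{j\in J}$ be a sequence in $\R^m$ that tends to $0$. For $f\in E$ and any multi-index $\alpha$, the numbers $\partial^\alpha f(w_j)$ are defined for large $j$ and bounded. Therefore,
\[
  \tau:E\to W(\delta),\qquad\tau(f)=\sum_\alpha\frac1{\alpha!}\bigl(\partial^\alpha f(w_j)\bigr)_j\,u^\alpha,
\]
is a well-defined ring homomorphism. We use it to consider $W(\delta)$ as an $E$-algebra.

Suppose in addition that we are given points $x_j\to0$ in $\R^p$ and smooth germs $\sigma_j:(\R^m\times\R,0)\to(\R^p,x_j)$ such that
\[
  \vphi(\sigma_j(u,t))=w_j+u,
\]
and such that the derivatives of $\sigma_j$ at $0$ of order at most $j$ are bounded by $1/\delta_j$. For $b\in B$, the chain rule shows that each Taylor coefficient of $b\circ\sigma_j$ at $0$ is a moderate sequence in $j$. We obtain a ring homomorphism $B\to W(\delta)[[t]]$, whose composite with $\vphi^\sharp$ is $\tau$. Taking the coefficient of $t^\lambda$ gives $E$-linear maps
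\[
  \tau_\lambda:B\to W(\delta),\qquad\lambda=0,1,2,\dotsc
\]
\end{Cons}

\section{Fibres of positive dimension}\label{sec: tor}\label{sec:tor}

This section contains the proof of Theorem B. We first construct complexes over $S$ of fixed size with large kernels, and then transplant them to $E$. Throughout, $m\geqslant2$.

\subsection{Unbounded families}

The algebraic input takes the following form.

\begin{Def}[Unbounded families]\label{def:family}
An \emph{unbounded family} of length $i\geqslant1$ and ranks $q_0,\dotsc,q_i$ is a sequence of complexes of $S$-modules
\[
  L^N:\quad S^{q_i}\xrightarrow{\partial_i^N}S^{q_{i-1}}\longrightarrow\dotsb\xrightarrow{\partial_1^N}S^{q_0},\qquad N=1,2,\dotsc,
\]
which are exact in degrees $1,\dotsc,i-1$, and whose kernels $K^N=\ker\partial_i^N$ satisfy $\dim_\R K^N/\n K^N\geqslant N$.
\end{Def}

The following example is all that is needed for surfaces.

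\begin{Ex}[Triangular grids]\label{ex:grid}
There is an unbounded family of length $1$ with $q_0=1$ and $q_1=3$. By flat extension of scalars, it suffices to see this for $m=2$. Let $\partial_1^N=(a,b,c)$, where
\[
  a=\prod_{k=0}^{N-1}(u_1-ke),\qquad b=\prod_{l=0}^{N-1}(u_2-le),\qquad c=\prod_{s=N}^{2N-2}(u_1+u_2-se).
\]
The third projection maps $K^N$ onto the homogeneous ideal $\mathfrak a=(a,b):c$. It is enough to show that $\dim\mathfrak a/\n\mathfrak a\geqslant N+1$.

In the plane $e=1$, the common zeros of $a$ and $b$ are the points $(k,l)$ of the grid $\{0,\dotsc,N-1\}^2$, and $c$ vanishes at such a point if and only if $k+l\geqslant N$. So every element of $\mathfrak a$ vanishes on the triangle of grid points with $k+l<N$. A polynomial of degree less than $N$ with this property is zero: it has $N$ zeros on the line $u_2=0$, so it is divisible by $u_2$, and one concludes by induction. Hence, $\mathfrak a$ contains no non-zero form of degree less than $N$.

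Now consider the forms of degree $N$
\[
  P_\nu=\prod_{k=0}^{\nu-1}(u_1-ke)\prod_{l=0}^{N-\nu-1}(u_2-le),\qquad\nu=0,\dotsc,N.
\]
They vanish on the triangle, so $P_\nu c$ vanishes on the whole grid. For $e=1$, the ideal of the grid is generated by $a$ and $b$. Since $S/(a,b)$ is free over $\R[e]$, it follows that $P_\nu\in\mathfrak a$. The $P_\nu$ are linearly independent, as one sees on setting $e=0$. This proves the claim.
\end{Ex}

\begin{Prop}[Long unbounded families]\label{prop:family}
There is an unbounded family of length $m-1$.
\end{Prop}

\begin{proof}
Rename the variables of $S$ as $z_0,\dotsc,z_m$, and put $z_k=0$ for all other integers $k$. Let $\Theta$ be the $(N+m)\times N$ matrix with entries $\Theta_{kl}=z_{k-l}$. For $a=0,\dotsc,m$, let $\Delta_a$ be its minor on the rows $a+1,\dotsc,a+N$. Modulo $z_0,\dotsc,z_{a-1}$, this submatrix is triangular, so $\Delta_a\equiv z_a^N$. Thus, $\Theta$ is injective, and the radical of $(\Delta_0,\dotsc,\Delta_m)$ is $\n$.

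Put $M_0=\coker\Theta$. As the entries of $\Theta$ lie in $\n$, we have $\dim M_0/\n M_0=N+m$. Moreover, the following statement holds for $k=0$:
\begin{itemize}
\item[$(*_k)$] The module $M_k$ is finitely generated, of projective dimension at most $k+1$, and $M_k[1/\Delta_a]$ is free of rank $m^{k+1}$ for every $a$.
\end{itemize}

Assume $(*_k)$, where $k\leqslant m-1$, and let $\varrho=m^{k+1}$. Clearing denominators, choose for each $a$ a linear map $g_a:M_k\to S^\varrho$ that becomes bijective when $\Delta_a$ is inverted. Let
\[
  g=(g_0,\dotsc,g_m):M_k\to S^{(m+1)\varrho}.
\]
The kernel of $g$ is annihilated by a power of $\n$. If it were non-zero, then $M_k$ would have depth zero at $\n$, and hence projective dimension $m+1$ by the Auslander--Buchsbaum formula. So $g$ is injective. Let $M_{k+1}=\coker g$. After inverting $\Delta_a$, the image of $g$ is a graph over the $a$th block, so $M_{k+1}[1/\Delta_a]$ is free of rank $m\varrho$. Therefore, $(*_{k+1})$ holds.

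Splicing the resulting short exact sequences for $k=0,\dotsc,m-1$, we obtain an exact sequence
\[
  0\to M_0\to S^{q_{m-1}}\to\dotsb\to S^{q_0},\qquad q_{m-1-k}=(m+1)m^{k+1}.
\]
The ranks are independent of $N$, as required.
\end{proof}

\subsection{Realisation by smooth functions}

We place each complex $L^N$ at infinitely many points, giving the variable $e$ smaller and smaller values. The generators of all the kernels are then stored in a single smooth family of cycles, parametrised by a fibre coordinate.

\begin{Prop}[Realisation of unbounded families]\label{prop:realise}
Let $p>m$, and let $0$ be a limit of points at which $\vphi$ is a submersion. Given an unbounded family of length $i$ and ranks $q_0,\dotsc,q_i$, there is an $E$-linear map $d_1:E^{q_1}\to E^{q_0}$ such that
\[
  \Tor_i^E(\coker d_1,B)\neq0.
\]
\end{Prop}

\begin{proof}
We proceed in three steps.

\smallskip\noindent
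\emph{Step 1: the smooth complex and its cycle.} Since $\vphi$ is open near its submersive points, we may choose such points $x_j\to0$, $j\geqslant1$, whose images $w_j=\vphi(x_j)$ satisfy $0<|w_{j+1}|\leqslant|w_j|/4$. The balls $D_j=D(w_j,|w_j|/2)$ are pairwise disjoint. Let $\chi_j$ be a smooth function, supported in $D_j$ and equal to $1$ near $w_j$.

As $p>m$, there are a neighbourhood $U_j\subseteq\vphi^{-1}(D_j)$ of $x_j$, a smooth function $t_j$ on $U_j$, and a germ $\sigma_j:(\R^m\times\R,0)\to(U_j,x_j)$, such that
\[
  \vphi(\sigma_j(u,t))=w_j+u,\qquad t_j(\sigma_j(u,t))=t.
\]
Let $\theta_j$ be a smooth function, compactly supported in $U_j$ and equal to $1$ near $x_j$.

Partition the set of indices $j$ into infinite sets $J_1,J_2,\dotsc$ For each $N$, choose a finite system of generators $s^N_\lambda\in S^{q_i}$ of $K^N$, indexed by non-negative integers $\lambda$. For $j\in J_N$ and $0\leqslant\eta\leqslant1$, put
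\begin{align*}
  d_{k,j}^\eta(y)&=\chi_j(y)\,\partial_k^N(y-w_j,\eta),\qquad k=1,\dotsc,i,\\
  \xi_j^\eta(x)&=\theta_j(x)\sum\nolimits_\lambda t_j(x)^\lambda\,s_\lambda^N(\vphi(x)-w_j,\eta).
\end{align*}
Choose $\Lambda_j\geqslant1$ which bounds the $\mathcal C^j$ norms of these functions, uniformly in $\eta$, and also the derivatives of $\sigma_j$ at $0$ of order at most $j$. Let $\delta_j=2^{-j}/\Lambda_j$ and $\eps_j=\exp(-1/\delta_j)$. Then the series
\[
  d_k=\sum\nolimits_j\delta_j\,d_{k,j}^{\eps_j},\qquad\xi=\sum\nolimits_j\delta_j\,\xi_j^{\eps_j}
\]
define smooth functions. Since the $D_j$ are disjoint, we have $d_kd_{k+1}=0$ and $(d_i\circ\vphi)\,\xi=0$. Passing to germs at $0$, we obtain a complex
\[
  Q:\quad E^{q_i}\xrightarrow{d_i}\dotsb\xrightarrow{d_1}E^{q_0}
\]
and a cycle $\xi$ of degree $i$ in $Q\otimes_EB$.

\smallskip\noindent
\emph{Step 2: restriction to the thickened points.} Let $W_N$ be the ring of Definition \ref{def:moderate} for the scale $\delta=(\delta_j)_{j\in J_N}$. Construction \ref{cons:taylor} makes it an $E$-algebra and provides $E$-linear maps $\tau_\lambda^N:B\to W_N$. By the definition of $d_k$ and $\xi$, we have
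\begin{equation}\label{eq:restrict}
  \tau(d_k)=\delta\,\partial_k^N(u,\eps),\qquad\tau^N_\lambda(\xi)=\delta\,s_\lambda^N(u,\eps).
\end{equation}
The element $\delta$ is a unit, and $W_N$ is flat over $S$ by Proposition \ref{prop:param}. Hence, $Q\otimes_EW_N$ is exact in degrees $1,\dotsc,i-1$, and its module of cycles of degree $i$ is
\[
  \mathcal K_N=K^N\otimes_SW_N.
\]
By Equation \eqref{eq:restrict}, this module is generated by the $\tau_\lambda^N(\xi)$. Its quotient $\mathcal K_N/\n\mathcal K_N$ is free of rank at least $N$ over the non-zero ring $W_N/\n W_N$. Therefore, $\mathcal K_N$ cannot be generated by fewer than $N$ elements.

Put $W=\prod_NW_N$ and $\mathcal K=\prod_N\mathcal K_N$. The complex of $E$-modules
\[
  G:\quad0\to\mathcal K\to W^{q_i}\to\dotsb\to W^{q_0},
\]
with $\mathcal K$ in degree $i+1$, is exact in all positive degrees. There is a canonical chain map $Q\to G$.

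\smallskip\noindent
\emph{Step 3: the obstruction.} Let $P$ be a free resolution of $F=\coker d_1$. By the comparison theorem, there are chain maps $Q\to P$ and $P\to G$ lifting the identity of $F$ and the map $F\to H_0(G)$, respectively, and their composite is homotopic to the canonical map.

Assume that $\Tor_i^E(F,B)=0$. Then the image of $\xi$ in $G\otimes_EB$ is a boundary. In other words, there are finitely many $\kappa_1,\dotsc,\kappa_n\in\mathcal K$ and $b_1,\dotsc,b_n\in B$ such that
\[
  \xi=\sum\nolimits_{l=1}^n\kappa_l\otimes b_l\quad\text{in }W^{q_i}\otimes_EB.
\]
Apply the map $W^{q_i}\otimes_EB\to W_N^{q_i}$ given by $v\otimes b\mapsto\tau_\lambda^N(b)\,v_N$, where $v_N$ is the $N$th component of $v$. We find that
\[
  \tau_\lambda^N(\xi)=\sum\nolimits_{l=1}^n\tau_\lambda^N(b_l)\,\kappa_{l,N}
\]
for all $\lambda$ and $N$. Thus, every $\mathcal K_N$ is generated by $n$ elements. For $N>n$, this contradicts Step 2.
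\end{proof}

\begin{proof}[Proof of Theorem B]
By Propositions \ref{prop:family} and \ref{prop:realise}, the flat dimension of $B$ over $E$ is at least $m-1$. A module $B$ has flat dimension less than $i$ as soon as $\Tor_i^E(E/I,B)=0$ for all finitely generated ideals $I$. This gives the first assertion. The second follows on applying Proposition \ref{prop:realise} to Example \ref{ex:grid}.
\end{proof}

\begin{Rem}
The conclusion carries over to supermanifolds. Consider the projection $\R^{m+n|r+s}\to\R^{m|r}$, where $m\geqslant2$ and $n\geqslant1$. The local ring of the base is free over $E$, and that of the total space is a finite sum of copies of $B$ as an $E$-module. Hence, the projection is not flat.
\end{Rem}

\section{Equidimensional maps}\label{sec:equi}

In this section, we prove Theorem C and deduce Theorem A. Most of the work lies in showing that an equidimensional flat germ is finite, since \emph{a priori} its fibre may be an arbitrary closed set. We again allow $m\geqslant1$, and write $Z=\vphi^{-1}(0)$.

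\subsection{The central fibre}

We begin with a metric consequence of flatness.

\begin{Prop}[{\L}ojasiewicz inequality]\label{prop:loj}
If $B$ is flat over $E$, then there is an integer $\alpha\geqslant1$ such that, for all $x$ near $0$,
\begin{equation}\label{eq:loj}
  |\vphi(x)|\geqslant\dist(x,Z)^\alpha.
\end{equation}
\end{Prop}

\begin{proof}
Otherwise, there are $x_j\to0$ such that $\varrho_j=\dist(x_j,Z)$ satisfies $0<\varrho_j\leqslant\frac12$ and $|\vphi(x_j)|<\varrho_j^j$. Let $D_j=D(x_j,\varrho_j/2)$. The compact sets $\vphi(D_j)$ do not contain $0$, but converge to it. Passing to a subsequence, we may assume that
\[
  \max\nolimits_{D_{j+1}}|\vphi|<\min\nolimits_{D_j}|\vphi|.
\]
Then the $D_j$ are disjoint, and the closed set $\{0\}\cup\bigcup_j\vphi(D_j)$ is not a neighbourhood of $0$. Let $\psi$ be a smooth function with this zero set. Its germ at $0$ is non-zero, so $\Ann_E(\psi)\subseteq\m$.

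Let $\beta$ be a smooth function supported in $D(0,\frac12)$, with $\beta(0)=1$. The function
\[
  h(x)=\sum\nolimits_j\varrho_j^{j/2}\beta\bigl((x-x_j)/\varrho_j\bigr)
\]
is smooth, and $(\psi\circ\vphi)h=0$. By Lemma \ref{lem:flat}(2), we have $h\in\m B$, so $|h|\leqslant C|\vphi|$ near $0$. Evaluating at $x_j$ gives $\varrho_j^{j/2}\leqslant C\varrho_j^j$ for large $j$, which is absurd.
\end{proof}

\begin{Prop}[Isolation of the centre]\label{prop:isolated}
If $p=m$ and $B$ is flat over $E$, then $0$ is an isolated point of $Z$.
\end{Prop}

The \emph{proof} rests on the following lemma, in which flatness plays no role. Its last step is modelled on Thom's argument \cite{thom}. We apply it to the set of non-isolated points of $Z$ instead of $Z$ itself, and the other steps make this possible.

\begin{Lem}\label{lem:arc}
Assume that inequality \eqref{eq:loj} holds near $0$, and that $0$ is not isolated in $Z$. Then every neighbourhood of $0$ contains a submanifold of positive dimension that lies in $Z$.
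\end{Lem}

\begin{proof}
All points are taken close to $0$, and all radii small. Let $Z'$ be the closed set of non-isolated points of $Z$. Put $d=2\alpha$, and let $P_z$ be the Taylor polynomial of $\vphi$ of degree $d$ at $z$. There is a constant $C$ such that
\[
  |\vphi(x)-P_z(x)|\leqslant C|x-z|^{d+1}.
\]
By \eqref{eq:loj}, for any fixed constant $C'$ and all sufficiently small $r$,
\begin{equation}\label{eq:near}
  |\vphi(x)|\leqslant C'r^{d+1}\quad\Longrightarrow\quad\dist(x,Z)\leqslant r^2.
\end{equation}
The set
\[
  T(z,r)=\bigl\{x\in D(z,r)\bigm||P_z(x)|\leqslant Cr^{d+1}\bigr\}
\]
contains $Z\cap D(z,r)$, and by \eqref{eq:near}, all its points lie within $r^2$ of $Z$. It is defined by two polynomial inequalities of bounded degree. So the number of its connected components is bounded by an integer $n\geqslant1$ independent of $z$ and $r$, by semialgebraic triviality \cite[\S9.3]{bcr}.

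Call $D(z,r)$ \emph{crowded} if it contains $n+1$ points of $Z$ whose mutual distances are at least $r/(4n)$.

\smallskip\noindent
\emph{Step 1. Let $\Gamma$ be a connected set that contains $z$ and a point at distance at least $s/2$ from $z$. If all points of $\Gamma$ lie within $s/(8n)$ of $Z$, then $D(z,s)$ is crowded.}

Indeed, $\Gamma$ contains points at the distances $ks/(2n)$ from $z$, for $k=0,\dotsc,n$. Take a nearest point of $Z$ to each of them.

\smallskip\noindent
\emph{Step 2. If $D(z,r)$ is crowded, then $\dist(z,Z')\leqslant2r$.}

Two of the $n+1$ points lie in the same component $\Gamma$ of $T(z,r)$. Let $z_1$ be one of them and $r_1=r/(4n)$. Since $r^2\leqslant r_1/(8n)$, Step 1 shows that $D(z_1,r_1)$ is crowded. Repeating this, we obtain crowded balls $D(z_k,r_k)$, where $r_k=r/(4n)^k$ and $z_{k+1}\in D(z_k,r_k)$. Their centres converge to a point of $D(z,2r)$. Every neighbourhood of this point contains at least two points of $Z$, so it lies in $Z'$.

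\smallskip\noindent
\emph{Step 3. The set $Z'$ has no isolated points near $0$.}

Let $z\in Z'$. The semialgebraic set of all $x\neq z$ with $|P_z(x)|\leqslant C|x-z|^{d+1}$ contains the points of $Z\setminus\{z\}$ near $z$, so $z$ is in its closure. By the curve selection lemma \cite[\S2.5]{bcr}, there is a continuous path which starts at $z$ and then runs in this set. For small $r$, let $\Gamma$ be the part of the path up to its first point $z_1$ at distance $r$ from $z$. On $\Gamma$, we have $|\vphi|\leqslant2Cr^{d+1}$. By \eqref{eq:near} and Step 1, the ball $D(z_1,r/4)$ is crowded. By Step 2, there is a point of $Z'$ within $r/2$ of $z_1$. This point differs from $z$ and lies in $D(z,2r)$.

\smallskip\noindent
\emph{Step 4. Conclusion.}

Fix a small neighbourhood of $0$. Consider the pairs $(O,H)$, where $O$ is an open subset of this neighbourhood that meets $Z'$, and $H\subseteq O$ is a submanifold containing $F=O\cap Z'$. Choose such a pair with $\dim H$ minimal. By Step 3, $\dim H\geqslant1$.

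If a smooth function on an open subset of $H$ vanishes on $F$, then so does its differential. For otherwise, its zero set would locally be a smaller submanifold containing $Z'$. Applying this inductively to partial derivatives, we see that $\vphi|_H$ vanishes to infinite order at all points of $F$.

Fix $z\in F$. Suppose that $x\in H$ is close to $z$ and that $g=\dist(x,Z')>0$. Then $g$ is small, and the points of $Z'$ nearest to $x$ lie in $F$. Let $\Gamma$ be a path in $H\cap D(x,g/8)$ from $x$ to the boundary of this ball. Taylor's formula in a chart of $H$ gives $|\vphi|\leqslant C'g^{d+1}$ on $\Gamma$, with $C'$ independent of $x$. By \eqref{eq:near} and Step 1, the ball $D(x,g/4)$ is crowded. Now Step 2 gives $g\leqslant g/2$, a contradiction. Hence, a neighbourhood of $z$ in $H$ is contained in $Z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:isolated}]
We first claim that $\vphi_1,\dotsc,\vphi_m$ is a regular sequence on $\C_{\R^m,z}$ for all $z\in Z$ near $0$. If not, there are an index $k$, distinct non-zero points $z_j\to0$, and germs $g_j\notin(\vphi_1,\dotsc,\vphi_{k-1})$ at $z_j$, such that
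\[
  \vphi_kg_j=\sum\nolimits_{l<k}\vphi_lh_{l,j}.
\]
Multiply these equations by cut-off functions with disjoint supports, equal to $1$ near $z_j$, and sum with small constants. This gives an equation $\vphi_kg=\sum_{l<k}\vphi_lh_l$, where $g$ is a non-zero multiple of $g_j$ near $z_j$. By Lemma \ref{lem:flat}(3), the function $g$ is a smooth combination of $\vphi_1,\dotsc,\vphi_{k-1}$ on a neighbourhood of $0$. This neighbourhood contains $z_j$ for large $j$, a contradiction.

Assume now that $0$ is not isolated. By Proposition \ref{prop:loj} and Lemma \ref{lem:arc}, $Z$ contains a one-dimensional submanifold through a point $z$ at which the claim holds. Let $R=\C_{\R^m,z}$, and let $\mathfrak b\subseteq R$ be the ideal of this submanifold. It contains all the $\vphi_k$, and is generated by a regular sequence of $m-1$ coordinate functions.

Over any commutative ring $R$, a regular sequence $f_1,\dotsc,f_k$ in an ideal $\mathfrak b$ gives an isomorphism $\Ext^k_R(R/\mathfrak b,R)\cong\Hom_R(R/\mathfrak b,R/(f_1,\dotsc,f_k))$, see \cite[Lemma 1.2.4]{bh}. Applying this to both sequences, we obtain
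\[
  \Hom_R\bigl(R/\mathfrak b,R/(\vphi_1,\dotsc,\vphi_{m-1})\bigr)\cong\Hom_R(R/\mathfrak b,R/\mathfrak b)\neq0.
\]
But the left-hand side vanishes, because $\vphi_m\in\mathfrak b$ is a non-zero divisor modulo $\vphi_1,\dotsc,\vphi_{m-1}$. This contradiction proves the proposition.
\end{proof}

\subsection{Finiteness and the trace}

Once the centre is isolated in its fibre, we can pass to the formal neighbourhood without loss.

\begin{Prop}[Flat germs are finite]\label{prop:free}
If $p=m$ and $B$ is flat over $E$, then $B$ is a free $E$-module of finite rank.
\end{Prop}

\begin{proof}
By Propositions \ref{prop:loj} and \ref{prop:isolated}, we have $|\vphi(x)|\geqslant|x|^\alpha$ near $0$. So the derivatives of $\vphi_k/|\vphi|^2$ grow at most like powers of $1/|x|$, and multiplication by this function preserves the ideal $B^\infty\subseteq B$ of germs that vanish to infinite order at $0$. These multiplications provide a contraction of the Koszul complex of $\vphi_1,\dotsc,\vphi_m$ on $B^\infty$.

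By Borel's theorem, $B/B^\infty=\R[[x_1,\dotsc,x_m]]$. Hence, the Koszul complexes on $B$ and on $\R[[x]]$ have the same homology. By Lemma \ref{lem:flat}(3), it vanishes in positive degrees. So the Taylor series of the $\vphi_k$ form a regular sequence of length $m$ in $\R[[x]]$, by \cite[Theorem 16.5]{matsumura}, and
\[
  B/\m B\cong\R[[x]]/(\vphi_1,\dotsc,\vphi_m)
\]
is finite-dimensional. Malgrange's preparation theorem \cite[Chapter V]{malgrange} states that in this case, $B$ is finitely generated over $E$. By Lemma \ref{lem:flat}(4), it is free.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{prop:free}, we may choose a finite basis $b_1,\dotsc,b_\mu$ of $B$ over $E$. Let $q\in B$ be the germ of $|x|^2$, and let $A$ be the matrix of multiplication by $q$. We represent $A$ by a smooth matrix-valued function near $0\in\R^m$. The matrix $A(0)$ is nilpotent, since $q$ lies in the maximal ideal of the finite-dimensional local algebra $B/\m B$.

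We claim that for $y$ near $0$, all complex eigenvalues of $A(y)$ lie in $[0,\infty)$. Otherwise, there are distinct non-zero points $w_j\to0$ such that $A(w_j)$ has an eigenvalue $\lambda_j\notin[0,\infty)$. The real polynomial
\[
  g_j(T)=(T-\lambda_j)(T-\bar\lambda_j)
\]
is strictly positive on $[0,\infty)$, and $g_j(A(w_j))$ is singular. Choose bump functions $\chi_j$ with disjoint supports and $\chi_j(w_j)=1$. Summing with small constants $c_j>0$, we obtain
\[
  \psi=\sum_jc_j\chi_j\in E,\qquad a(T)=\sum_jc_j\chi_j\,g_j(T)\in E[T],\qquad v=\sum_jc_j\frac{\chi_j\circ\vphi}{g_j(q)}\in B.
\]
They satisfy $a(q)v=\vphi^\sharp(\psi)^2$. If $A_v$ is the matrix of multiplication by $v$, it follows that $a(A)A_v=\psi^2\,\mathrm{Id}$ near $0$. Evaluating at $w_j$ for large $j$, we get
\[
  g_j(A(w_j))\,A_v(w_j)=c_j\,\mathrm{Id}.
\]
So $g_j(A(w_j))$ is invertible. This contradiction proves the claim.

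For $x$ near $0$, the vector $(b_1(x),\dotsc,b_\mu(x))$ is non-zero, because $1$ is a combination of the $b_k$. It is an eigenvector of the transpose of $A(\vphi(x))$, with eigenvalue $|x|^2$. By the claim,
\[
  |x|^2\leqslant\tr A(\vphi(x)).
\]
The smooth function $\tr A$ is non-negative near $0$ and vanishes at $0$, so that $\tr A(y)\leqslant C|y|^2$. Thus, $|x|^2\leqslant C|\vphi(x)|^2$. This shows that $d\vphi(0)$ is injective, and the inverse function theorem completes the proof.
\end{proof}

\subsection{The classification}

It remains to combine the above results.

\begin{proof}[Proof of Theorem A]
A local diffeomorphism induces an isomorphism of local rings, so it is flat. Conversely, let $\vphi$ be flat at $x$. By Lemma \ref{lem:sard}, we have $\dim X\geqslant\dim Y$, and $x$ is a limit of submersive points. As $\dim Y\geqslant2$, Theorem B excludes the case $\dim X>\dim Y$. Hence, Theorem C applies.
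\end{proof}

The rings of global functions inherit the obstructions.

\begin{Cor}[Global functions]
Let $\vphi:X\to Y$ be smooth, where $X\neq\varnothing$ and $m=\dim Y\geqslant2$. If $\C(X)$ is flat over $\C(Y)$, then $\vphi$ is a local diffeomorphism. If $\vphi$ is a submersion and $\dim X>m$, then $\C(X)$ has flat dimension at least $m-1$ over $\C(Y)$.
\end{Cor}

\begin{proof}
The rings of germs at $x$ and $\vphi(x)$ are the localisations of $\C(X)$ and $\C(Y)$ at the ideals of these points. Flat dimension does not increase under localisation, so the assertions follow from Theorems A and B.
\end{proof}

\end{document}
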